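\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\X{\mathcal X}
\def\G{\mathcal G}
\def\M{\mathbb M}
\def\cR{\mathcal R}
\def\sS{\mathscr S}
\def\Op{\mathfrak{Op}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title[Magnetic Weyl--H\"ormander operators via tight frames]
{Matrix representation of magnetic Weyl--H\"ormander operators:
arbitrary metrics and the optimal class of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
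Cornean, Helffer and Purice characterized the magnetic pseudo-differential operators of class $S^p_{0,0}$ by their matrices in a tight Gabor frame, for fields which are bounded with all their derivatives. We prove a matrix characterization for every Weyl--H\"ormander class $S(m,g)$, and we determine exactly for which magnetic fields it holds. The result covers all the classes $S^p_{\rho,\delta}$ with $0\le\delta\le\rho\le1$, $\delta<1$. With suitable metrics it also covers unbounded fields, among them all polynomial ones. Composition, boundedness and trace-class theorems for the magnetic Weyl--H\"ormander calculus follow.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main goals}
Let $B=dA$ be a magnetic field on $\R^d$ with components in $BC^\infty$. By \cite[Theorem 3.1]{CHP}, a tempered distribution $\Phi$ lies in $S^p_{0,0}$ if and only if the matrix of its magnetic Weyl quantization $\Op^A(\Phi)$ in a magnetic Gabor frame has order $p$ in the momentum and decays rapidly off the diagonal. This is a magnetic counterpart of results of Gr\"ochenig and Rzeszotnik \cite{G,GR}. Thorn \cite{Th} extended it to tempered weights on phase space and to asymmetric quantizations. For applications of such matrix methods see \cite{CHP18,LL,CT,NPT}. In both \cite{CHP} and \cite{Th} the phase space metric is Euclidean and the field is of class $BC^\infty$.

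We remove both restrictions, for the Weyl quantization. Given an arbitrary H\"ormander metric $g$, we call $B$ \emph{$g$-regular} when it satisfies the pointwise condition \eqref{reg} below. We prove the following.
\begin{itemize}
\item If $B$ is $g$-regular, there is a tight frame of magnetic wave packets adapted to $g$ (Theorem \ref{T-exist}).
\item In every such frame, $S(m,g)$ is characterized by the off-diagonal decay of the matrix and of its commutators with the matrices of the positions and magnetic momenta. If $g$ is symplectic, as it is in \cite{CHP,Th}, the commutators are not needed (Theorem \ref{T-main}).
\item If $B$ is not $g$-regular, no tight frame of Schwartz functions gives this characterization for all weights $m$ (Theorem \ref{T-conv}). For symplectic $g$, even the composition estimates fail (Corollary \ref{C-calc}).
\end{itemize}
For $S^p_{\rho,\delta}$ with $\rho<1$ we also give a criterion which involves only the size of matrix elements (Corollary \ref{C-rd}).

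For $B=0$, Pilipovi\'c and Prangoski \cite{PP} characterized $S(m,g)$ by a continuous family of time-frequency shifts, and asked for a discrete version. Continuous wave packet transforms for particular non-Euclidean metrics are studied in \cite{GT,Fa}. Commutator criteria go back to Beals \cite{Be} and Bony and Chemin \cite{BC}, and to \cite{IMP10} for magnetic fields of class $BC^\infty$. We take the local gauge in the frame vectors from \cite{CHP18,CHP}, and the idea of confined symbols from Bony and Lerner \cite{BL}. We use neither geodesic temperance nor any spectral invariance theorem.

Two limitations should be stated. First, the frame that we construct for a general metric has a sequence of vectors, with summable coefficients, in each phase space cell. For the metrics that we use to treat unbounded fields there is an explicit frame with boundedly many vectors per cell (Example \ref{E-frame}). Second, when $g$ is not symplectic, we prove that $g$-regularity is necessary for the matrix characterization, and we do not claim that it is necessary for the composition theorem alone.

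\subsection{General notation}
Let $\X=\R^d$ and $\Xi=\X\times\X^*$. Points and vectors of $\Xi$ are denoted by capital letters, and their position components by the corresponding small letters. For $X=(x,\xi)$ and $Y=(y,\eta)$ put $\sigma(X,Y)=\langle\xi,y\rangle-\langle\eta,x\rangle$. Vectors of $\{0\}\times\X^*$ are called vertical.

The scalar product $(\cdot,\cdot)$ of $L^2(\X)$ is antilinear in its first entry and is extended to $\sS\times\sS'$. We write $\kb{f}{f'}$ for the operator $h\mapsto(f',h)f$. On any Schwartz space we use the norms $\|f\|_k=\max_{|a|\le k}\sup_u\langle u\rangle^k|\partial^af(u)|$.

\subsection{The metric}
Let $g=(g_X)_{X\in\Xi}$ be a family of positive definite quadratic forms on $\Xi$, and let $g^\sigma_X(W)=\sup_{V\neq0}\sigma(V,W)^2/g_X(V)$. Throughout, $g$ is a \emph{H\"ormander metric} \cite[\S18.4--18.5]{H}. This means that $g\le g^\sigma$ and that, for some $r,C,N>0$,
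\begin{equation}\label{horm}
(g_Y/g_X)^{\pm1}\le C\ \text{ if } g_X(X-Y)\le r^2,\qquad
(g_Y/g_X)^{\pm1}\le C\big(1+g_X^\sigma(X-Y)\big)^N\ \text{ always}.
\end{equation}
It is \emph{symplectic} if $g=g^\sigma$. A \emph{weight} is a function $m>0$ such that $m(Y)/m(X)$ obeys bounds of the form \eqref{horm}. The Fr\'echet space $S(m,g)$ consists of the smooth functions satisfying, for each $k\ge0$,
\[
|\partial_{V_1}\cdots\partial_{V_k}\Phi(X)|\le C_k\,m(X)\prod_{l=1}^kg_X(V_l)^{1/2}.
\]

Let $\gamma_X$ be the geometric mean of $g_X$ and $g_X^\sigma$. By Williamson's theorem there are linear symplectic coordinates, depending on $X$, and numbers $0<h_l\le1$ such that
\begin{equation}\label{will}
g_X=\sum_l h_l(dy_l^2+d\eta_l^2),\qquad
\gamma_X=\sum_l(dy_l^2+d\eta_l^2),\qquad
g^\sigma_X=\sum_l h_l^{-1}(dy_l^2+d\eta_l^2).
\end{equation}
Thus $g\le\gamma=\gamma^\sigma\le g^\sigma$. We set
\[
|V|_X=\gamma_X(V)^{1/2},\qquad \Delta(X,Y)=1+|X-Y|_X .
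\]
A function $m>0$ is \emph{moderate} if $(m(Y)/m(X))^{\pm1}\le C\Delta(X,Y)^N$ for some $C,N$. The next lemma is known (see \cite[\S2.2]{Le}), and we recall its proof.

\begin{lemma}\label{L-metric}
Every weight is moderate. There are $C,N_0$ such that
\begin{gather}
(q_Y/q_X)^{\pm1}\le C\Delta(X,Y)^{N_0}\qquad\text{for } q=g,\ g^\sigma,\ \gamma,\label{mod}\\
\Delta(Y,X)\le C\Delta(X,Y)^{N_0},\qquad
\Delta(X,Z)\le C\Delta(X,Y)^{N_0}\Delta(Y,Z).\label{tri}
\end{gather}
In particular $\gamma$ is a H\"ormander metric, and $\Delta(\cdot,Z)$ is moderate uniformly in $Z$.
\end{lemma}

\begin{proof}
Put $R=\Delta(X,Y)$. In the coordinates \eqref{will} write $Y-X=V'+V''$, where $V'$ collects the components with $h_l\le r^2/R^2$. Then $g_X(V')\le r^2$ and $g_X^\sigma(V'')\le R^4/r^2$. Apply the first bound of \eqref{horm} between $X$ and $X+V'$, and the second between $X+V'$ and $Y$. This proves the claims for $g$ and for weights. The bound for $g^\sigma$ follows by duality. The bound for $\gamma$ follows because the geometric mean is monotone and homogeneous. Finally \eqref{tri} follows from \eqref{mod} and the triangle inequality, after increasing $N_0$.
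\end{proof}

\subsection{The magnetic field}
We only assume that $A$ is a smooth real $1$-form on $\X$, each derivative of which is polynomially bounded. We write $B(x)(v,w)=\sum_{j,k}(\partial_jA_k-\partial_kA_j)(x)v_jw_k$, and
\[
\Lambda(x,y)=e^{-i\int_{[x,y]}A},\qquad \Omega(x,y,z)=\Lambda(x,y)\Lambda(y,z)\Lambda(z,x).
\]
By Stokes' theorem, $\Omega(x,y,z)$ is the exponential of $-i$ times the flux of $B$ through the triangle with vertices $x,y,z$. The Weyl kernel of $\Phi\in\sS'(\Xi)$ is
\[
K_\Phi(x,y)=(2\pi)^{-d}\int e^{i\langle\xi,x-y\rangle}\Phi\big(\tfrac{x+y}2,\xi\big)\,d\xi ,
\]
and $\Op^A(\Phi)$ is the operator with kernel $\Lambda K_\Phi$ \cite{MP,IMP07}. The map $\Phi\mapsto\Lambda K_\Phi$ is an isomorphism on $\sS$ and on $\sS'$, and a multiple of a unitary map on $L^2$. So every continuous operator $\sS(\X)\to\sS'(\X)$ has a unique symbol. The symbol of $\Op^A(\Phi)\Op^A(\Psi)$ is denoted by $\Phi\sharp^B\Psi$.

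\begin{definition}
The field $B$ is \emph{$g$-regular} if for every $k\ge0$ there is $C_k$ such that, for all $X,V,W,V_1,\dots,V_k\in\Xi$,
\begin{equation}\label{reg}
\big|\partial_{v_1}\cdots\partial_{v_k}B(x)(v,w)\big|\le
C_k\,g_X(V)^{1/2}\,g^\sigma_X(W)^{1/2}\prod_{l=1}^kg_X(V_l)^{1/2}.
\end{equation}
\end{definition}

A $g$-regular field is $\gamma$-regular. Indeed, let $V,W$ be coordinate vectors in \eqref{will}, with $g_X(V)=h$ and $g_X(W)=h'$. Since $B$ is antisymmetric, the factor $(h/h')^{1/2}$ in \eqref{reg} can be replaced by $\min(h/h',h'/h)^{1/2}\le1$. It remains to use $g\le\gamma$ for the vectors $V_l$.

\begin{example}\label{E-fields}
(a) For $0\le\delta\le\rho\le1$, $\delta<1$, the class $S^p_{\rho,\delta}$ corresponds to $m=\langle\xi\rangle^p$ and
$g_{\rho,\delta}=\langle\xi\rangle^{2\delta}dx^2+\langle\xi\rangle^{-2\rho}d\xi^2$.
Condition \eqref{reg} is strongest at $\xi=0$, and it says that $B\in BC^\infty$.

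(b) Let $\kappa:\X\to(0,\infty)$ satisfy $(\kappa(y)/\kappa(x))^{\pm1}\le C(1+\kappa(x)|x-y|)^N$. Then $g_\kappa=\kappa(x)^2dx^2+\kappa(x)^{-2}d\xi^2$ is a symplectic H\"ormander metric, and \eqref{reg} reads
\[
|\partial^aB(x)|\le C_a\,\kappa(x)^{2+|a|}.
\]
One may take $\kappa=\langle x\rangle^s$ with any $s\ge0$. Conversely, by \eqref{mod}, a field which is regular for some metric satisfies these bounds for some $s$. For a polynomial field $B\neq0$ one may also take the inverse magnetic length $\kappa=\sum_a|\partial^aB|^{1/(2+|a|)}$, familiar from \cite{HN,Sh}. In that case Taylor's formula bounds $\kappa(y)/\kappa(x)$ as required, and exchanging $x$ and $y$ then bounds its inverse.
\end{example}

\section{The magnetic frames}

\subsection{Definition}
Fix $X=(x,\xi)$. Since $\gamma_X=\gamma_X^\sigma$, a $\gamma_X$-orthonormal basis of the vertical space extends to an orthonormal symplectic basis of $\Xi$. This gives an affine symplectic map
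\[
\chi_X(z,\zeta)=X+\big(Ez,\ {}^tE^{-1}\zeta+SEz\big),\qquad |\chi_X(Z)-X|_X=|Z|,
\]
with $E=E_X$ invertible and $S=S_X$ symmetric. Define unitary operators by
\begin{equation}\label{U}
\begin{split}
(U^0_Xf)(y)&=|\det E|^{-1/2}e^{i\langle\xi,y-x\rangle+\frac i2\langle S(y-x),y-x\rangle}f\big(E^{-1}(y-x)\big),\\
(U_Xf)(y)&=\Lambda(y,x)\,(U^0_Xf)(y).
\end{split}
\end{equation}
Then $(U_X^0)^*\Op^0(\Phi)U_X^0=\Op^0(\Phi\circ\chi_X)$. For functions, symbols and operators we put
\[
\|f\|_{X,k}=\|U_X^*f\|_k,\qquad \|\Phi\|_{X,k}=\|\Phi\circ\chi_X\|_k,\qquad
\|T\|_{X,k}=\|\text{kernel of }U_X^*TU_X\|_k .
\]
A family $(f_\alpha)$ of objects of one of these kinds is \emph{confined at} $(X_\alpha)$ if $\sup_\alpha\|f_\alpha\|_{X_\alpha,k}<\infty$ for every $k$.

\begin{definition}
A \emph{tight magnetic frame} for $g$ is a countable family of functions $\G_\alpha\in\sS(\X)$, points $X_\alpha\in\Xi$ and numbers $\mu_\alpha>0$ such that:
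\begin{itemize}
\item[(F1)] $\|f\|_{L^2}^2=\sum_\alpha\mu_\alpha|(\G_\alpha,f)|^2$ for all $f\in L^2(\X)$;
\item[(F2)] $\sup_X\sum_\alpha\mu_\alpha\Delta(X,X_\alpha)^{-N_1}<\infty$ for some $N_1$;
\item[(F3)] $(\G_\alpha)$ is confined at $(X_\alpha)$.
\end{itemize}
\end{definition}

From (F2) and \eqref{tri} we get, for $N'\ge NN_0+N_1$,
\begin{equation}\label{conv}
\sum_\alpha\mu_\alpha\,\Delta(X,X_\alpha)^{-N'}\Delta(X_\alpha,Y)^{-N}\le C_N\,\Delta(X,Y)^{-N}.
\end{equation}
Condition (F2) holds with $\mu_\alpha=1$ if, for some $\varepsilon>0$, the balls $\{Z:|Z-X_\alpha|_{X_\alpha}<\varepsilon\}$ have bounded overlap. Indeed, these balls have equal volumes, $\Delta(X,Z)\le C\Delta(X,X_\alpha)^{N_0}$ on them, and $\int\Delta(X,Z)^{-2d-1}dZ$ is finite and independent of $X$.

\begin{example}\label{E-frame}
Let $g=g_\kappa$. Take a quadratic partition of unity $\sum_j\mathfrak g_j^2=1$ for the slowly varying metric $\kappa^2dx^2$ on $\X$, with centres $x_j$ and $\kappa_j=\kappa(x_j)$, such that the functions $\mathfrak g_j(x_j+\cdot/\kappa_j)$ are bounded in $C_0^\infty((-1,1)^d)$. For $n\in\mathbb Z^d$ put
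\[
\G_{j,n}(y)=\Big(\frac{\kappa_j}{2\pi}\Big)^{d/2}\Lambda(y,x_j)\,\mathfrak g_j(y)\,e^{i\kappa_j\langle n,y-x_j\rangle},
\qquad X_{j,n}=(x_j,\kappa_jn),\qquad\mu_{j,n}=1 .
\]
Parseval's identity for Fourier series gives (F1), bounded overlap gives (F2), and (F3) is immediate. For $\kappa=1$ and a lattice partition, this is the frame of \cite{CHP}.
\end{example}

\subsection{Properties of confined families}
The first lemma does not involve the field.

\begin{lemma}\label{L-sum}
There are points $Z_j$, $j\in\mathbb N$, satisfying {\rm(F2)} with $\mu_j=1$, and real functions $\varphi_j\in C_0^\infty(\Xi)$ with $\sum_j\varphi_j=1$, such that the following holds for every moderate $m$.
\begin{itemize}
\item[(a)] If $\Phi\in S(m,\gamma)$, then $\big(m(Z_j)^{-1}\varphi_j\Phi\big)$ is confined at $(Z_j)$.
\item[(b)] If $(X_\alpha,\mu_\alpha)$ satisfies {\rm(F2)} and the symbols $\Phi_\alpha$ are confined at $(X_\alpha)$, then $\sum_\alpha\mu_\alpha m(X_\alpha)\Phi_\alpha$ converges in $\sS'$ to an element of $S(m,\gamma)$.
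\end{itemize}
The bounds depend on $m$ only through its two constants of moderateness.
\end{lemma}

\begin{proof}
By \cite[Lemma 18.4.4]{H}, the slowly varying metric $\gamma$ has a partition of unity which is bounded in $S(1,\gamma)$ and supported in $\gamma$-balls of a fixed small radius with bounded overlap. This gives (F2) and (a). In (b), confinement and Lemma \ref{L-metric} give, for all $k,N$,
\[
m(X_\alpha)\,|\partial_{V_1}\cdots\partial_{V_k}\Phi_\alpha(Z)|\le C_{k,N}\,m(Z)\,\Delta(Z,X_\alpha)^{-N}\prod_l|V_l|_Z .
\]
By (F2) and \eqref{tri}, the series converges locally uniformly with all derivatives, and its partial sums are bounded in $S(m,\gamma)$. As $m$ has polynomial growth, it converges in $\sS'$.
\end{proof}

Let $A_X$, $B_X$, $\Omega_X$ be the pull-backs of $A$, $B$, $\Omega$ under $u\mapsto x+E_Xu$.

\begin{lemma}\label{L-conf}
Let $B$ be $g$-regular. For all $k,N$ there are $C,k'$, independent of $X$ and $Y$, such that:
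\begin{itemize}
\item[(a)] $\|\Op^A(\Phi)\|_{X,k}\le C\|\Phi\|_{X,k'}$ and $\|\Phi\|_{X,k}\le C\|\Op^A(\Phi)\|_{X,k'}$;
\item[(b)] $\|f\|_{X,k}\le C\Delta(X,Y)^{k'}\|f\|_{Y,k'}$;
\item[(c)] $|(f,f')|\le C\Delta(X,Y)^{-N}\|f\|_{X,k'}\|f'\|_{Y,k'}$.
\end{itemize}
\end{lemma}

\begin{proof}
Use $\gamma$-regularity at the point $Z=\chi_X(u,0)$, where $\Delta(X,Z)=1+|u|$. With \eqref{mod} it gives $|\partial^aB_X(u)|\le C_a\langle u\rangle^{N_0(2+|a|)}$. By the flux formula, every derivative of $\Omega_X$ is therefore polynomially bounded on $\R^{3d}$, uniformly in $X$.

(a) The kernel of $U_X^*\Op^A(\Phi)U_X$ is $\Omega_X(0,u,u')K_{\Phi\circ\chi_X}(u,u')$. Multiplication by $\Omega_X(0,u,u')^{\pm1}$ is continuous on $\sS$, uniformly in $X$.

(b) Up to a constant phase, $U_X^*U_Y$ is the operator $(U_X^0)^*U_Y^0$ followed by multiplication by $\Omega_X(0,u,u_0)$. Here $u_0=E_X^{-1}(y-x)$, so $|u_0|\le\Delta(X,Y)$. Up to another constant phase, $(U_X^0)^*U_Y^0$ is given by the first formula in \eqref{U} for the affine map $\chi_X^{-1}\chi_Y$. By \eqref{mod}, the coefficients of this map and of its inverse are bounded by a constant times a power of $\Delta(X,Y)$. The chain and Leibniz rules give (b).

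(c) Let $\Psi,\Psi'$ be the symbols of $\kb ff$ and $\kb{f'}{f'}$. Then $|(f,f')|^2=(2\pi)^{-d}\int\Psi\Psi'$. By (a), for any $n$ this is at most
\[
C\|f\|^2_{X,k'}\|f'\|^2_{Y,k'}\int\Delta(X,Z)^{-n}\Delta(Y,Z)^{-n}\,dZ .
\]
We conclude because $\Delta(X,Y)\le C\Delta(X,Z)^{N_0}\Delta(Y,Z)^{N_0}$.
\end{proof}

\begin{lemma}\label{L-diag}
Let the self-adjoint operators $T_j$ be confined at $(Z_j)$. Then
\[
T_j=\sum_{n\ge1}n^{-2}\epsilon_{jn}\kb{f_{jn}}{f_{jn}},\qquad \epsilon_{jn}=\pm1,
\]
with $\sup_{j,n}\|f_{jn}\|_{Z_j,k}<\infty$ for every $k$. If $T_j\ge0$, one can take $\epsilon_{jn}=1$.
\end{lemma}

\begin{proof}
Let $H=1+|u|^2-\sum_l\partial_{u_l}^2$ and $T=U_{Z_j}^*T_jU_{Z_j}$. For every $s\in\mathbb N$ we have $\|H^sT\|\le C_s$, uniformly in $j$. Let $\tau_n$ be the nonzero eigenvalues of $T$, ordered by decreasing modulus, with orthonormal eigenvectors $e_n$. The $n$-th eigenvalue of $H$ is comparable to $n^{1/d}$, so $|\tau_n|\le C_sn^{-s/d}$. By the spectral theorem,
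\[
\|H^ke_n\|_{L^2}\le\|H^{4k}e_n\|_{L^2}^{1/4}\le C_k|\tau_n|^{-1/4}.
\]
Hence the functions $n|\tau_n|^{1/2}e_n$ are bounded in $\sS$. Take $f_{jn}=n|\tau_n|^{1/2}U_{Z_j}e_n$, completed by zeros if $T$ has finite rank.
\end{proof}

\subsection{Existence of tight frames}
A frame is usually made tight by applying the inverse square root of its frame operator. To preserve confinement, this requires a spectral invariance theorem. We instead split the identity into positive confined operators. The localization step is a F{\o}lner-type argument, in the spirit of Yu's property A \cite{Yu}.

It uses the following fact \cite[Appendix G]{BHV}. A solvable locally compact group $G$ is amenable. Hence, given a compact set $\mathcal C\subset G$ and $\varepsilon>0$, there is $0\le\psi\in C_c(G)$ such that, for the left Haar measure,
\begin{equation}\label{reiter}
\int_G\psi^2=1,\qquad \int_G\psi(t)\psi(s^{-1}t)\,dt\ge1-\varepsilon\quad\text{for all } s\in\mathcal C .
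\end{equation}

\begin{theorem}\label{T-exist}
If $B$ is $g$-regular, there exists a tight magnetic frame for $g$.
\end{theorem}

\begin{proof}
All operator series below converge absolutely as sesquilinear forms on $\sS(\X)$, by (F2) and Lemma \ref{L-conf}(c) with $Y=0$.

\emph{Step 1: a positive matrix.} By Lemmas \ref{L-sum}(a) and \ref{L-conf}(a), the self-adjoint operators $\Op^A(\varphi_j)$ are confined at $(Z_j)$, and their sum is $1$. Apply Lemma \ref{L-diag}. For $\alpha=(j,n)$ put $j(\alpha)=j$, $X_\alpha=Z_j$ and $\mu_\alpha=n^{-2}$. Then (F2) holds, and
\begin{equation}\label{signed}
1=\sum_\alpha\mu_\alpha\epsilon_\alpha\kb{f_\alpha}{f_\alpha}
\end{equation}
with $(f_\alpha)$ confined at $(X_\alpha)$. By Lemma \ref{L-conf}(c) and Schur's test for the Gram matrix, $F=\sum_\alpha\mu_\alpha\kb{f_\alpha}{f_\alpha}$ is bounded. Fix $c>0$ with $cF\le1$. The matrix
\[
J_{\alpha\beta}=\epsilon_\alpha\epsilon_\beta\big(f_\alpha,(1-cF)f_\beta\big)
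\]
is positive semidefinite. By Lemma \ref{L-conf}(c) and \eqref{conv}, $|J_{\alpha\beta}|\le C_N\Delta(X_\alpha,X_\beta)^{-N}$ for all $N$. Inserting \eqref{signed} on both sides of $1-cF$ gives
\begin{equation}\label{one}
1=c\sum_\alpha\mu_\alpha\kb{f_\alpha}{f_\alpha}+\sum_{\alpha,\beta}\mu_\alpha\mu_\beta J_{\alpha\beta}\kb{f_\alpha}{f_\beta}.
\end{equation}

\emph{Step 2: localization.} Let $G$ be the solvable group of affine maps of $\R^{2d}$ whose linear part is upper triangular with positive diagonal. By the Cholesky factorization, some $s_j\in G$ maps the Euclidean unit ball onto $\{Z:|Z-Z_j|_{Z_j}\le1\}$. By \eqref{mod}, on any set of pairs $(j,j')$ the quantity $\Delta(Z_j,Z_{j'})$ is bounded if and only if $s_j^{-1}s_{j'}$ stays in a compact subset of $G$.

For $\psi$ as in \eqref{reiter}, put $\psi_j(t)=\psi(s_j^{-1}t)$ and
\[
p_{\alpha\beta}=\int_G\psi_{j(\alpha)}\psi_{j(\beta)}\in[0,1],\qquad
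R_{\alpha\beta}=(1-p_{\alpha\beta})J_{\alpha\beta},\qquad
r_\alpha=\sum_\beta\mu_\beta|R_{\alpha\beta}| .
\]
We can arrange that $r_\alpha\le c$ for all $\alpha$. First choose $L$ so that the sum of $\mu_\beta|J_{\alpha\beta}|$ over $\Delta(X_\alpha,X_\beta)>L$ is at most $c/2$ for every $\alpha$. Then choose $\mathcal C$ and $\varepsilon$ so that the remaining terms of $r_\alpha$ contribute at most $c/2$.

Put $G_l=\supp\psi_l\setminus\bigcup_{j<l}\supp\psi_j$ and $p^l_{\alpha\beta}=\int_{G_l}\psi_{j(\alpha)}\psi_{j(\beta)}$, so that $\sum_lp^l_{\alpha\beta}=p_{\alpha\beta}$. The operator
\[
\Pi'_l=\sum_{\alpha,\beta}\mu_\alpha\mu_\beta\,p^l_{\alpha\beta}J_{\alpha\beta}\kb{f_\alpha}{f_\beta}
\]
is nonnegative, since an entrywise product of positive semidefinite matrices is positive semidefinite. If $p^l_{\alpha\beta}\ne0$, then $s_l^{-1}s_{j(\alpha)}$ and $s_l^{-1}s_{j(\beta)}$ lie in the compact set $(\supp\psi)(\supp\psi)^{-1}$. So $\Delta(Z_l,X_\alpha)$ and $\Delta(Z_l,X_\beta)$ are uniformly bounded. By (F2) and Lemma \ref{L-conf}(b), $(\Pi_l')$ is confined at $(Z_l)$.

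\emph{Step 3: the remainder.} Write $R_{\alpha\beta}=|R_{\alpha\beta}|\overline{\omega_{\alpha\beta}}$ with $|\omega_{\alpha\beta}|=1$, and put $f_{\alpha\beta}=f_\alpha+\omega_{\alpha\beta}f_\beta$. The operators
\[
\Pi''_l=\sum_{j(\alpha)=l}\mu_\alpha\Big[(c-r_\alpha)\kb{f_\alpha}{f_\alpha}
+\frac12\sum_\beta\mu_\beta|R_{\alpha\beta}|\,\kb{f_{\alpha\beta}}{f_{\alpha\beta}}\Big]
\]
are nonnegative. They are confined at $(Z_l)$, by Lemma \ref{L-conf}(b) and the rapid decay of $R$. Expanding, and using that $R$ is Hermitian, we find
\[
\sum_l\Pi''_l=c\sum_\alpha\mu_\alpha\kb{f_\alpha}{f_\alpha}+\sum_{\alpha,\beta}\mu_\alpha\mu_\beta R_{\alpha\beta}\kb{f_\alpha}{f_\beta}.
\]
By \eqref{one}, $\sum_l(\Pi_l'+\Pi_l'')=1$. Lemma \ref{L-diag}, applied to $\Pi'_l+\Pi''_l\ge0$, now gives $1=\sum_{l,n}n^{-2}\kb{\G_{ln}}{\G_{ln}}$ with (F2) and (F3). This is (F1) on $\sS(\X)$, and it extends to $L^2(\X)$ by density.
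\end{proof}

\subsection{Infinite matrices associated with operators}
The matrix of a continuous operator $T:\sS(\X)\to\sS'(\X)$ is
\[
\M[T]_{\alpha\beta}=(\G_\alpha,T\G_\beta).
\]
Suppose that $B$ is $g$-regular and that the frame is a tight magnetic frame. Lemma \ref{L-conf} gives
\begin{equation}\label{coef}
|(\G_\alpha,f)|\le C_N\langle X_\alpha\rangle^{-N}\|f\|_{k(N)},\qquad
\|\G_\alpha\|_k\le C_k\langle X_\alpha\rangle^{N(k)}.
\end{equation}
So, for $f\in\sS(\X)$, the expansion $f=\sum_\alpha\mu_\alpha(\G_\alpha,f)\G_\alpha$ converges absolutely in $\sS(\X)$. It follows that, as forms on $\sS(\X)$,
\begin{equation}\label{expand}
T=\sum_{\alpha,\beta}\mu_\alpha\mu_\beta\,\M[T]_{\alpha\beta}\kb{\G_\alpha}{\G_\beta}.
\end{equation}
It also follows that, if $T'$ or the formal adjoint of $T$ is continuous on $\sS(\X)$, then
\begin{equation}\label{prod}
\M[TT']_{\alpha\beta}=\sum_\lambda\mu_\lambda\,\M[T]_{\alpha\lambda}\M[T']_{\lambda\beta}.
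\end{equation}
For operators which are bounded on $L^2$, both formulas follow from (F1) alone, with the sum in \eqref{expand} read as an iterated sum.

\section{The matrix form of the magnetic Weyl--H\"ormander calculus}

\subsection{Commutators with positions and magnetic momenta}\label{ss-comm}
No regularity of $B$ is needed in this subsection. Let $Q$ be the position operator and $P^A=-i\nabla-A$. For $V=(v,\theta)\in\Xi$ put
\[
\ad_VT=i\,[\,v\cdot P^A-\theta\cdot Q,\ T\,],\qquad \Op^A(D_V\Phi)=\ad_V\Op^A(\Phi).
\]
For a smooth function $b$ on $\X$ with polynomially bounded derivatives, define $\cR[b]$ on $\sS(\Xi)$ and on $\sS'(\Xi)$ by
\[
K_{\cR[b]\Phi}(x,y)=\Big(\int_0^1b\big(x+s(y-x)\big)ds\Big)K_\Phi(x,y).
\]

Given $X$, choose a $g_X$-orthonormal basis $\Theta_a=(0,\theta_a)$, $1\le a\le d$, of the vertical space. Define $W_a$ by $\sigma(\cdot,W_a)=g_X(\cdot,\Theta_a)$. Then $g_X^\sigma(W_a)=1$, and $(w_a)$ is the basis of $\X$ dual to $(\theta_a)$. We claim that
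\begin{equation}\label{DV}
D_V=\partial_V-\sum_{a=1}^d\cR[b_{V,a}]\,\partial_{\Theta_a},\qquad b_{V,a}=B(\cdot)(v,w_a).
\end{equation}
Indeed, $\partial_V$ acts on $K_\Phi$ as $v\cdot(\nabla_x+\nabla_y)-i\langle\theta,x-y\rangle$. The operation $\ad_V$ acts on $\Lambda K_\Phi$ as the same operator plus $i\langle A(y)-A(x),v\rangle$. Moreover,
\[
v\cdot(\nabla_x+\nabla_y)\int_{[x,y]}A=\langle A(y)-A(x),v\rangle-\int_0^1B\big(x+s(y-x)\big)(v,x-y)\,ds .
\]
So $D_V-\partial_V$ multiplies $K_\Phi$ by $i\int_0^1B(x+s(y-x))(v,x-y)\,ds$. Writing $x-y=\sum_a\langle\theta_a,x-y\rangle w_a$ gives \eqref{DV}.

The operators $\cR[b]$ and $\partial_{\Theta_a}$ all act on kernels by multiplication, so they commute. Therefore
\begin{equation}\label{rules}
D_{\Theta_a}=\partial_{\Theta_a},\qquad [D_V,\cR[b]]=[\partial_V,\cR[b]]=\cR[\partial_vb].
\end{equation}

\subsection{The main results}

\begin{theorem}\label{T-main}
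Let $g$ be a H\"ormander metric, let $B$ be $g$-regular, and take any tight magnetic frame for $g$. For every weight $m$ and every $\Phi\in\sS'(\Xi)$, statements {\rm(i)} and {\rm(ii)} below are equivalent.
\begin{itemize}
\item[(i)] $\Phi\in S(m,g)$.
\item[(ii)] For all $k,N\ge0$ there is $C_{k,N}$ such that, for all $\alpha,\beta$ and all $V_1,\dots,V_k\in\Xi$,
\[
\big|\M[\ad_{V_1}\cdots\ad_{V_k}\Op^A(\Phi)]_{\alpha\beta}\big|\le
C_{k,N}\,m(X_\alpha)\,\Delta(X_\alpha,X_\beta)^{-N}\prod_{l=1}^kg_{X_\alpha}(V_l)^{1/2}.
\]
\end{itemize}
If $g$ is symplectic, they are also equivalent to:
\begin{itemize}
\item[(iii)] For every $N$ there is $C_N$ such that
$\big|\M[\Op^A(\Phi)]_{\alpha\beta}\big|\le C_N\,m(X_\alpha)\,\Delta(X_\alpha,X_\beta)^{-N}$.
\end{itemize}
Bounded subsets of $S(m,g)$ correspond to uniform constants in these estimates.
\end{theorem}

By \eqref{prod}, statement (ii) is a condition on iterated commutators of $\M[\Op^A(\Phi)]$ with the fixed matrices $\M[Q_j]$ and $\M[P_j^A]$. For the Euclidean metric and the frame of Example \ref{E-frame}, the equivalence of (i) and (iii) is, by Peetre's inequality, the characterization in \cite{CHP} when $m=\langle\xi\rangle^p$, and the one in \cite{Th} for general $m$.

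The hypothesis on the field cannot be weakened, even if (F3) is abandoned.

\begin{theorem}\label{T-conv}
Let $g$ be a H\"ormander metric. Let $\G_\alpha\in\sS(\X)$, $X_\alpha$ and $\mu_\alpha$ satisfy {\rm(F1)} and {\rm(F2)}. Suppose that {\rm(i)}$\Leftrightarrow${\rm(ii)} for all weights $m$ and all $\Phi\in\sS'(\Xi)$. Then $B$ is $g$-regular. If $g$ is symplectic, the same holds with {\rm(iii)} in place of {\rm(ii)}.
\end{theorem}

We first determine what the size of the matrix elements alone describes.

\begin{proposition}\label{P-gamma}
Let $B$ be $g$-regular, take a tight magnetic frame, and let $m$ be moderate. Then $\Phi\in S(m,\gamma)$ if and only if the estimates in {\rm(iii)} hold. In both directions, the bounds obtained depend on $\Phi$ and $m$ only through the bounds assumed and the constants of moderateness.
\end{proposition}

\begin{proof}
Let $\Phi\in S(m,\gamma)$. By Lemmas \ref{L-sum} and \ref{L-conf}(a), $\Op^A(\Phi)=\sum_jm(Z_j)T_j$ with $(T_j)$ confined at $(Z_j)$. The norms $\|\G_\alpha\|_{L^2}$ are bounded. Hence $\|T_j\G_\beta\|_{Z_j,k}$ and $\|T_j^*\G_\alpha\|_{Z_j,k}$ are bounded for each $k$. By Lemma \ref{L-conf}(c), $|(\G_\alpha,T_j\G_\beta)|$ is bounded both by $C_n\Delta(X_\alpha,Z_j)^{-2n}$ and by $C_n\Delta(Z_j,X_\beta)^{-2n}$. Taking the geometric mean,
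\[
\big|\M[\Op^A(\Phi)]_{\alpha\beta}\big|\le C_n\sum_jm(Z_j)\,\Delta(X_\alpha,Z_j)^{-n}\Delta(Z_j,X_\beta)^{-n}
\]
for every $n$. Moderateness and \eqref{conv} give (iii).

Conversely, assume (iii). By \eqref{expand},
\[
\Op^A(\Phi)=\sum_\alpha\mu_\alpha m(X_\alpha)\kb{\G_\alpha}{f_\alpha},\qquad
f_\alpha=m(X_\alpha)^{-1}\sum_\beta\mu_\beta\,\overline{\M[\Op^A(\Phi)]_{\alpha\beta}}\;\G_\beta .
\]
By (iii), (F2) and Lemma \ref{L-conf}(b), the family $(f_\alpha)$ is confined at $(X_\alpha)$. So are the operators $\kb{\G_\alpha}{f_\alpha}$ and, by Lemma \ref{L-conf}(a), their symbols. Lemma \ref{L-sum}(b) gives $\Phi\in S(m,\gamma)$.
\end{proof}

\begin{lemma}\label{L-R}
Let $m,m'$ be moderate, and let $b\in S(m',\gamma)$ depend only on the position. Then $\cR[b]$ maps $S(m,\gamma)$ continuously into $S(mm',\gamma)$. The bounds depend only on the seminorms of $b$ and the constants of moderateness.
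\end{lemma}

\begin{proof}
In the coordinates $\chi_Z$, the operator $\cR[b]$ multiplies the Weyl kernel by $\int_0^1b_Z(u+s(u'-u))\,ds$, where $b_Z(u)=b(\chi_Z(u,0))$. By Lemma \ref{L-metric}, each derivative of $b_Z/m'(Z)$ is polynomially bounded, uniformly in $Z$. Thus, if $(\Phi_j)$ is confined at $(Z_j)$, so is $\big(m'(Z_j)^{-1}\cR[b]\Phi_j\big)$. Now apply the two parts of Lemma \ref{L-sum}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
If $g$ is symplectic then $g=\gamma$, and (i)$\Leftrightarrow$(iii) is Proposition \ref{P-gamma}. We prove (i)$\Leftrightarrow$(ii) for general $g$.

Consider a family of distributions, each attached to a point $X\in\Xi$. Call it \emph{tame} if, for some $n$, each member lies in $S(\Delta(\cdot,X)^n,\gamma)$ and each seminorm is bounded uniformly over the family. For $k\ge0$ introduce the families
\begin{align*}
\mathcal P_k&=\big\{m(X)^{-1}\partial_{V_1}\cdots\partial_{V_k}\Phi\ :\ X\in\Xi,\ g_X(V_l)\le1\big\},\\
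\mathcal D_k&=\big\{m(X)^{-1}D_{V_1}\cdots D_{V_k}\Phi\ :\ X\in\Xi,\ g_X(V_l)\le1\big\}.
\end{align*}
For such vectors, Lemma \ref{L-metric} gives
\begin{equation}\label{freeze}
m(Y)\prod_{l=1}^kg_Y(V_l)^{1/2}\le C_k\,m(X)\,\Delta(Y,X)^{n(k)}.
\end{equation}

\emph{Statement {\rm(i)} holds if and only if every $\mathcal P_k$ is tame.} One direction follows from \eqref{freeze} and $g\le\gamma$. For the other, evaluate each member of $\mathcal P_k$ at its own point $X$.

\emph{Statement {\rm(ii)} holds if and only if every $\mathcal D_k$ is tame.} Assume (ii). Use \eqref{freeze} with $Y=X_\alpha$, and then Proposition \ref{P-gamma} with the uniformly moderate functions $\Delta(\cdot,X)^{n(k)}$. This shows that $\mathcal D_k$ is tame. Conversely, if $\mathcal D_k$ is tame, Proposition \ref{P-gamma} bounds the matrix elements of its members by $C_N\Delta(X_\alpha,X)^n\Delta(X_\alpha,X_\beta)^{-N}$. Taking $X=X_\alpha$ gives (ii).

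\emph{All the $\mathcal P_k$ are tame if and only if all the $\mathcal D_k$ are.} Fix $X$ and take $\Theta_a,W_a$ as in Subsection \ref{ss-comm}. All vectors $V,V_l,V_l'$ below satisfy $g_X\le1$. By \eqref{DV}, \eqref{rules} and induction on $k$, a product of $k$ operators $D_V$ is a sum of at most $C(k,d)$ terms
\begin{equation}\label{words}
\pm\,\cR[b_1]\cdots\cR[b_s]\,\partial_{V_1'}\cdots\partial_{V'_t},\qquad s,t\le k,
\end{equation}
where each $b_j$ has the form $\partial_{v_1}\cdots\partial_{v_q}B(\cdot)(v,w_a)$ with $q\le k$. The same formulas give $\partial_V=D_V+\sum_a\cR[b_{V,a}]D_{\Theta_a}$. So the same statement holds with $D$ and $\partial$ exchanged.

Apply \eqref{reg} at a variable point $Y$ with $W=W_a$. Since $g^\sigma_X(W_a)=1$, \eqref{mod} and $g\le\gamma$ show that, for fixed $k$, the functions $b_j$ form a tame family. By Lemma \ref{L-R}, the operators $\cR[b_j]$ map tame families to tame families. Now \eqref{words} and its counterpart prove the claim.

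All the estimates above are uniform in $\Phi$, which gives the last assertion of the theorem.
\end{proof}

\subsection{Necessity of the condition on the field}

\begin{proof}[Proof of Theorem \ref{T-conv}]
The hypothesis is only qualitative. Steps 1 and 2 extract uniform estimates from it. Steps 3 and 4 recover $B$ from these estimates, in the cases (ii) and (iii) respectively.

\emph{Step 1: uniformity in the weight.} Consider the functions
\[
\nu(X)=g_X(V)^{1/2}\quad(V\neq0),\qquad \nu(X)=1+g_X(X-Z)^{1/2}\quad(Z\in\Xi).
\]
By \eqref{horm} and the triangle inequality, they are weights with common constants and with the radius $r$ of \eqref{horm}. So
\[
\varrho(X,Y)=\sup_\nu\big|\log\nu(X)-\log\nu(Y)\big|
\]
is a finite distance, and $e^\ell$ is a weight, with radius $r$, for every real $\varrho$-Lipschitz function $\ell$. Also,
\begin{equation}\label{rho}
1+g_X(X-Y)^{1/2}\le e^{\varrho(X,Y)},\qquad (g_Y/g_X)^{\pm1}\le e^{2\varrho(X,Y)} .
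\end{equation}
We claim that, for any function $F\ge0$ on $\Xi\times\Xi$,
\begin{equation}\label{lip}
\sup_{X,Y}F(X,Y)e^{\ell(X)-\ell(Y)}<\infty\ \text{ for all Lipschitz }\ell
\quad\Longleftrightarrow\quad
\sup Fe^{N\varrho}<\infty\ \text{ for all }N .
\end{equation}
The implication from right to left is clear. Assume the left side, and suppose that $F(X_n,Y_n)e^{Nr_n}\to\infty$, where $r_n=\varrho(X_n,Y_n)$. Taking $\ell=0$ shows that $r_n\to\infty$. It suffices to find a Lipschitz $\ell$ with $\ell(X_n)-\ell(Y_n)\ge r_n/4$ along a subsequence, because $4N\ell$ then gives a contradiction.

If $\varrho(0,Y_n)\le r_n/3$ infinitely often, take $\ell=\varrho(0,\cdot)$. If $\varrho(0,X_n)\le r_n/3$ infinitely often, take $\ell=-\varrho(0,\cdot)$. Otherwise, pass to a subsequence on which both distances exceed $r_n/3$ and
\[
r_n/12\ge\varrho(0,X_k)+\varrho(0,Y_k)\qquad\text{for } k<n .
\]
Then $\varrho(X_k,Y_n)\ge r_n/4$ for all $k,n$, and $\ell=-\inf_k\varrho(X_k,\cdot)$ works. This proves \eqref{lip}.

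\emph{Step 2: uniformity in the symbol.} Fix a weight $m$. We show that a subset of $\sS(\Xi)$ is bounded in $S(m,g)$ if and only if it satisfies the matrix estimates, (ii) or (iii) according to the case, with uniform constants.

Matrix elements are continuous linear forms on $S(m,g)$. So the direct implication follows from the uniform boundedness principle.

For the converse, let $\Phi_n\in\sS(\Xi)$ satisfy the estimates uniformly. If $f\in\sS(\X)$, the symbol of $\kb ff$ lies in $\sS(\Xi)$, hence in $S(e^{-N\varrho(0,\cdot)},g)$ for every $N$. Its diagonal matrix elements are $|(\G_\alpha,f)|^2$. By the hypothesis and \eqref{rho}, they decay faster than any power of $\langle X_\alpha\rangle$. The operators $\Op^A(\Phi_n)$ are bounded on $L^2$, so \eqref{expand} applies. With (F2) it gives
\[
\sup_n|(f,\Op^A(\Phi_n)f')|<\infty\qquad\text{for all } f,f'\in\sS(\X).
\]
By the Banach--Steinhaus theorem, for every summable sequence $(c_n)$ the series $\sum c_n\Op^A(\Phi_n)$ converges weakly to a continuous operator $\sS\to\sS'$. Its symbol satisfies the matrix estimates, so it lies in $S(m,g)$. The resulting linear map from the Banach space of summable sequences to $S(m,g)$ has closed graph. It is therefore continuous, and $(\Phi_n)$ is bounded.

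In the remaining steps we fix $0\le\phi\in C_0^\infty(\R^d)$, equal to $1$ near $0$ and supported in the ball of radius $r/2$.

\emph{Step 3: the case {\rm(i)}$\Leftrightarrow${\rm(ii)}.} For each $X$ choose $g_X$-orthonormal affine coordinates $(z,\zeta)$ centred at $X$, with $\partial_{\zeta_a}=\partial_{\Theta_a}$. The position $y=y(z)$ then depends only on $z$. Put $\Phi_X=\phi(z)\phi(\zeta)$.

For Lipschitz $\ell$, the symbols $e^{\ell(X)}\Phi_X$ are bounded in $S(e^\ell,g)$. Let $g_X(V)\le1$. By Step 2, with $k+1$ commutators, and by \eqref{rho},
\[
\big|\M[\ad_{V_1}\cdots\ad_{V_k}\Op^A(D_V\Phi_X)]_{\alpha\beta}\big|
\le C_{k,N,\ell}\,\frac{e^{\varrho(X,X_\alpha)}\,e^{\ell(X_\alpha)-\ell(X)}}{\Delta(X_\alpha,X_\beta)^{N}}\prod_{l=1}^kg_{X_\alpha}(V_l)^{1/2}.
\]
This holds for every $\ell$. So the two directions of \eqref{lip} allow us to drop the factor $e^{\varrho(X,X_\alpha)}$, with new constants. By Step 2 again, the Schwartz symbols $e^{\ell(X)}D_V\Phi_X$ are bounded in $S(e^\ell,g)$ for every $\ell$. By \eqref{lip}, the $g_Y$-norm of each derivative of $D_V\Phi_X$ at $Y$ is then $O(e^{-N\varrho(X,Y)})$ for every $N$. In view of \eqref{rho}, the functions $D_V\Phi_X$, written in the coordinates $(z,\zeta)$, form a bounded subset of $\sS(\R^{2d})$. The same is clearly true of $\partial_V\Phi_X$.

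Restricting kernels to the diagonal shows that $\int\cR[b]\Psi\,d\zeta=b(y(z))\int\Psi\,d\zeta$ for $\Psi\in\sS(\Xi)$. Hence \eqref{DV} and an integration by parts give
\[
\int\zeta_a\,(D_V\Phi_X-\partial_V\Phi_X)\,d\zeta=B(y(z))(v,w_a)\,\phi(z)\int\phi .
\]
So every $z$-derivative of $B(y(z))(v,w_a)$ at $z=0$ is bounded, uniformly in $X$ and $V$. Finally, for any $W$ we have $w=\sum_a\langle\theta_a,w\rangle w_a$, with $|\langle\theta_a,w\rangle|=|\sigma(\Theta_a,W)|\le g^\sigma_X(W)^{1/2}$. This proves \eqref{reg}.

\emph{Step 4: the case $g=\gamma$ and {\rm(i)}$\Leftrightarrow${\rm(iii)}.} Now define $\Phi_X$ by $K_{\Phi_X\circ\chi_X}=\phi\otimes\phi$, and put $\Psi_X=\Phi_X\sharp^B\Phi_X\in\sS(\Xi)$. By Lemma \ref{L-metric}, the symbols $m(X)\Phi_X$ are bounded in $S(m,g)$ for each weight $m$. Apply Step 2 to the two factors, with the weights $m$ and $1$. Multiply their matrices using \eqref{prod} and \eqref{conv}, and apply Step 2 once more. We obtain that
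\begin{equation}\label{sq}
\{m(X)\Psi_X:X\in\Xi\}\ \text{ is bounded in } S(m,g)\ \text{ for every weight } m .
\end{equation}
By \eqref{lip} and \eqref{rho}, the symbols $\Psi_X\circ\chi_X$ are bounded in $\sS(\R^{2d})$. So are their Weyl kernels, which are
\[
k_X(u,u'')=\phi(u)\phi(u'')\int\phi(u')^2\,\Omega_X(u,u',u'')\,du' .
\]
For $u$ near $0$, differentiating the three line integrals in $\Omega_X$ gives
\[
\nabla_{u''}k_X(u,u'')\big|_{u''=u}=i\int\phi(u')^2\Big(A_X(u)-\nabla_u\int_{[u',u]}A_X\Big)du' .
\]
The exterior derivative of this $1$-form is $i\|\phi\|_{L^2}^2B_X$. Thus $|\partial^aB_X(0)|\le C_a$ uniformly in $X$, which is \eqref{reg} for $g=\gamma$.
\end{proof}

\subsection{Composition, boundedness and trace-class properties}

\begin{corollary}\label{C-calc}
Let $B$ be $g$-regular and let $m,m'$ be weights.
\begin{itemize}
\item[(a)] Operators with symbols in $S(m,g)$ are continuous on $\sS(\X)$, and $\sharp^B$ is continuous from $S(m,g)\times S(m',g)$ to $S(mm',g)$.
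\item[(b)] Operators with symbols in $S(m,g)$ are bounded on $L^2(\X)$ if $m$ is bounded. They are trace class if $m\in L^1(\Xi)$.
\end{itemize}
Conversely, let $g$ be symplectic. Suppose that, for every weight $m$, the product $\sharp^B$ of Schwartz symbols is continuous for the topologies $S(m,g)\times S(1,g)\to S(m,g)$. Then $B$ is $g$-regular.
\end{corollary}

\begin{proof}
Use the frame of Theorem \ref{T-exist}.

(a) Continuity on $\sS(\X)$ follows from \eqref{coef}, \eqref{expand} and (ii) with $k=0$. For a product, expand $\ad_{V_1}\cdots\ad_{V_k}(TT')$ by the Leibniz rule and use \eqref{prod}. By Lemma \ref{L-metric}, we may replace $m'(X_\lambda)$ and $g_{X_\lambda}$ by $m'(X_\alpha)$ and $g_{X_\alpha}$, at the cost of a fixed power of $\Delta(X_\alpha,X_\lambda)$. Then \eqref{conv} gives (ii) with the weight $mm'$. The constants are uniform on bounded sets, which gives continuity.

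(b) Boundedness follows from (F1), (F2) and Schur's test. By \eqref{expand}, the trace norm is at most $C\sum_\alpha\mu_\alpha m(X_\alpha)$. Now $m(X_\alpha)$ is bounded by a constant times the integral of $m$ over $\{|Z-X_\alpha|_{X_\alpha}\le1\}$. So (F2) bounds the sum by $C\int m$.

For the converse, the hypothesis gives \eqref{sq} directly, and the rest of Step 4 uses no frame.
\end{proof}

\subsection{The classes $S^p_{\rho,\delta}$}
For $B\in BC^\infty$, Theorem \ref{T-main} covers the whole range $0\le\delta\le\rho\le1$, $\delta<1$. If $\rho<1$, a second frame can replace the commutators.

\begin{corollary}\label{C-rd}
Let $B\in BC^\infty$, $p\in\R$ and $0\le\delta\le\rho<1$. For $s\in\{\delta,\rho\}$ take a tight magnetic frame $(\G^s_\alpha)$ for $g_{s,s}$, with points $(x^s_\alpha,\xi^s_\alpha)$. Then $\Phi\in\sS'(\Xi)$ lies in $S^p_{\rho,\delta}$ if and only if, for both values of $s$ and for every $N$,
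\[
\big|(\G^s_\alpha,\Op^A(\Phi)\G^s_\beta)\big|\le C_N\langle\xi^s_\alpha\rangle^p
\Big(1+\langle\xi^s_\alpha\rangle^{s}|x^s_\alpha-x^s_\beta|+\langle\xi^s_\alpha\rangle^{-s}|\xi^s_\alpha-\xi^s_\beta|\Big)^{-N}.
\]
\end{corollary}

\begin{proof}
The metrics $g_{s,s}$ are symplectic. By Theorem \ref{T-main}, the condition means that $\Phi\in S^p_{\delta,\delta}\cap S^p_{\rho,\rho}$, a space which contains $S^p_{\rho,\delta}$.

Conversely, let $\Phi$ lie in this intersection. Take $\phi\in C_0^\infty(\R^d)$, equal to $1$ near $0$ and supported in the ball of radius $1/2$. Consider the function
\[
(z,\zeta)\mapsto\phi(z)\phi(\zeta)\,\langle\xi\rangle^{-p}\,\Phi\big(x+\langle\xi\rangle^{-\delta}z,\ \xi+\langle\xi\rangle^{\rho}\zeta\big).
\]
Its pure $z$-derivatives and its pure $\zeta$-derivatives are bounded, uniformly in $(x,\xi)$. Its Fourier transform therefore decays rapidly in each of the two dual variables, hence in both together. So its mixed derivatives are uniformly bounded too. At $z=\zeta=0$ this says that $\Phi\in S^p_{\rho,\delta}$.
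\end{proof}

\end{document}
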